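\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\T{\mathbb T}
\def\cO{{\cal O}}\def\cS{{\cal S}}
\def\disc{\operatorname{disc}}\def\rk{\operatorname{rk}}
\def\sq{\operatorname{sq}}
\def\la{\langle}\def\ra{\rangle}
\begin{document}
\title{The degeneracy of the ground state\\ in the deterministic sine model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number $D(\Delta)$ of configurations of the sine model of
Marinari, Parisi and Ritort whose energy exceeds the spectral bound $-N/2$ by
at most $\Delta$. Borsari, Graffi and Unguendoli bounded it from below for
special $N$. We prove the upper bound $\log D(\Delta)\le N^{3/4+o(1)}\Delta^{1/4}$
for $2N+1$ prime and for almost all $N$, by showing that a lattice built from
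the discrete Fourier transform has no dense sublattice. A weaker bound, valid
for every $N$, shows that the residual entropy vanishes. When $2N+1$ has no
small prime factor we construct $\exp(c\sqrt N)$ almost orthogonal
configurations with energy density close to $-1/2$. The spectral bound is
reached exactly only by the Legendre configuration and its opposite.
\end{abstract}

\section{Introduction}

Some Ising models with no disorder in their couplings behave like glasses. A
basic example is the {\it sine} model of Marinari, Parisi and Ritort \cite{MPR},
\begin{equation}
H(\sigma)=-\frac12\sum_{i,j=1}^N J_{i,j}\sigma_i\sigma_j,\qquad
J_{i,j}=\frac{2}{\sqrt n}\sin\frac{2\pi ij}{n},\qquad n=2N+1,
\end{equation}
with $\sigma\in\{\pm1\}^N$. Since $J$ is symmetric and orthogonal,
\begin{equation}
\Delta(\sigma):=H(\sigma)+\frac N2=\frac14\|J\sigma-\sigma\|^2\ge0 .
\end{equation}
If $n$ is a prime of the form $4m+3$, the Legendre symbols
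$\sigma_j=(\frac jn)$ give $\Delta(\sigma)=0$. Parisi and Potters \cite{PP}
associate with this configuration a ``crystal'' solution of the mean field
equations. The number of crystals is governed by the degeneracy
\[
D(\Delta)=\#\{\sigma:\ \Delta(\sigma)\le\Delta\}.
\]
Borsari, Graffi and Unguendoli \cite{BGU} treat two cases.
\begin{itemize}
\item[(A)] If $n\equiv3\pmod4$ is a product of $s\ge2$ distinct primes of
comparable size, then $\log D(\Delta)\ge cN^{1-1/s}$ for some
$\Delta=O(N^{1-1/s})$. Their configurations arise by filling in the zeros of
the Jacobi symbol, so any two of them agree at all but $o(N)$ sites.
\item[(B)] If $n\equiv1\pmod4$ is prime, no spin configuration is an
eigenvector of $J$. The composite case is left open.
\end{itemize}
Later rigorous work concerns the statistics of the energy levels \cite{DGGI}
and the high temperature regime \cite{CGI,FMWW}. We know of no earlier upper
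bound on $D(\Delta)$ that is subexponential in $N$.

Let $\varphi(n)$ be the order and $\lambda(n)$ the exponent of the group of
units of $\Z_n$, and put $g=\varphi(n)/\lambda(n)$. Unless stated otherwise,
$C$ and $c$ are positive absolute constants. We prove four assertions, of which
the first is the main one.
\begin{itemize}
\item[(1)] For all $N\ge2$ and $1\le\Delta\le N$,
\begin{equation}\label{main}
\log D(\Delta)\le C\,g^2\,N^{3/4}\Delta^{1/4}(\log N)^5 .
\end{equation}
\item[(2)] For all $N$ and $1\le\Delta\le N/16$,
\begin{equation}\label{third}
\log D(\Delta)\le CN\,\frac{\log\log(N/\Delta)}{\log(N/\Delta)} .
\end{equation}
\item[(3)] For every $\varepsilon>0$ there are $K$ and $c_\varepsilon>0$ with
the following property. If $n$ has no prime factor $\le K$, there are an
integer $V\ge c_\varepsilon\sqrt N$ and configurations $\sigma^\tau$, labelled
by $\tau\in\{\pm1\}^V$, such that for all $\tau,\tau'$
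\begin{equation}\label{cube}
\Delta(\sigma^\tau)\le\varepsilon N,\qquad
\left|\frac{\la\sigma^\tau,\sigma^{\tau'}\ra}{N}
-\frac{\la\tau,\tau'\ra}{V}\right|\le\varepsilon .
\end{equation}
At least $\lfloor e^{\varepsilon^2V/4}\rfloor$ of them have mutual overlaps at
most $2\varepsilon$ in absolute value.
\item[(4)] A spin configuration is an eigenvector of $J$ if and only if $n$ is
a prime of the form $4m+3$ and $\sigma_j=\pm(\frac jn)$, with one sign for all
$j$. For every even $N$ and every $\sigma$ one has $\Delta(\sigma)>1/16$.
\end{itemize}
We have $g=1$ if $n$ is a prime or a prime power, and $g=N^{o(1)}$ outside a
set of $N$ of density zero \cite{EPS}. For $n=p_1p_2$ we have
$g\le|p_1-p_2|$, which is taken to be bounded in \cite{BGU}. In the energy
window of case (A), Assertion (1) thus turns the lower bound into the
two-sided estimate
\[
cN^{1-1/s}\le\log D\le Cg^2N^{1-1/(4s)}(\log N)^5 ,
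\]
with constants depending on $s$ and on the ratios of the primes. Assertion (3)
covers cases (A) and (B) alike, and it gives crystals that differ at about half
of the sites. Assertion (4) settles (B) for all $N$.

Throughout, $e(t)=e^{2\pi it}$ and
$\hat f(\xi)=n^{-1/2}\sum_{x\in\Z_n}f(x)e(x\xi/n)$. We identify $\sigma$ with
the odd function $f$ on $\Z_n$ such that $f(j)=\sigma_j$ for $1\le j\le N$.
Then $\hat f(j)=i(J\sigma)_j$, whence
\begin{equation}\label{defect}
\|f\|^2=2N,\qquad \|\hat f-if\|^2=8\Delta(\sigma).
\end{equation}

In Sect.2 we prove (1). The count of short lattice vectors is supplied by the
reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS}, and our
task is to bound from below the determinants of all sublattices. In Sect.3 we
prove (2) by making quantitative an idea of Szeg\H o, which Borichev, Sodin and
Weiss \cite{BSW} applied to stationary processes: a finitely valued sequence
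with a spectral gap is predicted by its past. Sect.4 contains the construction
for (3), and Sect.5 the proof of (4).

\section{A lattice attached to the operator $J$}

A {\it lattice} $L$ is a discrete subgroup of a Euclidean space, and $\disc L$
is its Gram determinant, equal to $1$ for $L=0$. Sublattices may have any rank.
For $L\ne0$ put
\[
\mu(L)=(\disc L)^{1/\rk L},\qquad \mu_*(L)=\inf_{0\ne L'\subset L}\mu(L'),
\]
and let $\mu_*(0)=\infty$. Note that $\mu_*(\Z^r)=1$. We use three facts.
\begin{itemize}
\item[(F1)] (Stuhler \cite{St}, Grayson \cite{Gr}.) The infimum is attained,
and one minimizer $L_*$ contains all the others. Hence every isometry of $L$
preserves $L_*$. This is a standard way to exploit symmetry; see e.g.\
\cite{CN}.
\item[(F2)] (\cite{RS}, Theorem 1.2.) If $\mu_*(L)\ge1$, then
$\sum_{v\in L}e^{-\pi t^2\|v\|^2}\le3/2$, where $t=10(\log\rk L+2)$. By
rescaling, every $L\ne0$ satisfies
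\begin{equation}\label{RM}
\#\{v\in L:\|v\|^2\le Y\}\le\tfrac32\exp\bigl(\pi t^2Y/\mu_*(L)\bigr).
\end{equation}
\item[(F3)] If a homomorphism $\pi:L\to L_1$ does not increase lengths, then
\[
\disc L\ge\disc(\ker\pi)\,\disc(\pi L),\qquad
\mu_*(L)\ge\min\{\mu_*(\ker\pi),\mu_*(L_1)\}.
\]
Indeed, $\disc L/\disc(\ker\pi)$ is the discriminant of the projection of $L$
orthogonally to $\ker\pi$, and $\pi$ contracts this projection bijectively onto
$\pi L$. The second inequality follows by applying the first to each sublattice.
\end{itemize}

For odd $m$ let $\zeta_m=e(1/m)$, $\cO_m=\Z[\zeta_m]$, and let $G_m$ be the
group of units of $\Z_m$. For $a\in G_m$, write $\alpha_a$ for the image of
$\alpha\in\cO_m$ under $\zeta_m\mapsto\zeta_m^a$. For any $m\ge1$ put
$\kappa(m)=\prod_{q|m}q^{1/(q-1)}$, the product being over primes. Mertens'
estimate gives $\kappa(m)\le C\log n$ for $m\le n$.

\begin{lemma}\label{L1}
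Give $\cO_m$ the quadratic form $\sum_{a\in G_m}w_a|\alpha_a|^2$, with
$w_a>0$. Then
\[
\mu_*(\cO_m)\ge\frac m{\kappa(m)}\Bigl(\prod_aw_a\Bigr)^{1/\varphi(m)} .
\]
\end{lemma}
{\it Proof.} Replacing $w_a$ by $(w_a+w_{-a})/2$ leaves the form unchanged and
does not decrease the product, so we may assume $w_a=w_{-a}$. The discriminant
of $\Q(\zeta_m)$ has absolute value $(m/\kappa(m))^{\varphi(m)}$ (\cite{W},
Proposition 2.7). Hence the right-hand side equals $\mu(\cO_m)$. Multiplication
by $\zeta_m$ is an isometry, so by (F1) the lattice $(\cO_m)_*$ is a nonzero
ideal. It therefore has finite index, and $\mu((\cO_m)_*)\ge\mu(\cO_m)$. This
proves the lemma.\medskip

Let a finite abelian group $G$ act by isometries on a lattice $L\neq0$. We say
that $L$ is {\it of type $\chi$}, where $\chi$ is a character of order $d$, if
the characters occurring in $L\otimes\C$ are the conjugates $\chi^j$,
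$(j,d)=1$. In that case $\rk L\ge\varphi(d)$.

\begin{lemma}\label{L2}
Let $G$ have exponent $\lambda$ and order $\gamma\lambda$. Then $L$ contains an
invariant sublattice $L_1\ne0$, of type $\chi$ for some $\chi$, with
$\mu(L_1)\le(\gamma\kappa(\lambda))^2\mu(L)$.
\end{lemma}
{\it Proof.} Write $G=\la T\ra\times A$, where $T$ has order $\lambda$ and
$|A|=\gamma$, and let $r=\rk L$. Let $\Phi_d$ denote the $d$-th cyclotomic
polynomial.

Let $T_q$ generate the Sylow $q$-subgroup of $\la T\ra$, of order $q^a$. Put
$U=T_q^{q^{a-1}}$, $L'=\ker(U-1)$ and $L''=\ker\Phi_q(U)$. Then
$(U-1)L\subset L''$, and the characteristic polynomial of $U$ on $L/L'$ is a
power of $\Phi_q$. Hence
\[
[L:L'\oplus L'']\le\bigl|\det(U-1)|_{L/L'}\bigr|=q^{\rk L''/(q-1)} .
\]
Repeating this inside $L'$ splits $L$ according to the order of the eigenvalues
of $T_q$, with total index at most $q^{r/(q-1)}$. Treating the primes
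$q|\lambda$ in turn, we find that the sum of the lattices $L_d=\ker\Phi_d(T)$,
$d|\lambda$, has index at most $\kappa(\lambda)^r$.

Each $L_d$ is a module over $\Z[\zeta_d][A]$. The primitive idempotents of
$\Q(\zeta_d)[A]$ are sums of elements $\gamma^{-1}\sum_{y\in A}\bar\psi(y)y$
over Galois orbits of characters $\psi$ of $A$. After multiplication by
$\gamma$ they lie in $\Z[\zeta_d][A]$. So $\gamma L_d$ is contained in the sum
of the intersections of $L_d$ with the images of these idempotents.

We have obtained invariant sublattices $L_i$, each of a single type, whose sum
has index at most $(\gamma\kappa(\lambda))^r$. Their types are not conjugate,
so they are mutually orthogonal. Thus
$\prod_i\disc L_i\le(\gamma\kappa(\lambda))^{2r}\mu(L)^r$, and one of the $L_i$
satisfies the stated bound.\medskip

The next lemma says that on a space spanned by conjugate characters, vanishing
on half of the group costs only half of the dimension.

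\begin{lemma}\label{L3}
Let $\chi$ be a character of $G$ of order $d$, and let $W\subset\C^G$ be the
span of its conjugates. Let $Q\ge3$ be the largest prime power dividing $d$.
There is $S\subset G$ such that $\theta=|S|/|G|$ and
$\theta'=\dim(W|_S)/\varphi(d)$ satisfy
\[
\theta(1-\theta')\ge\tfrac14(1-1/Q).
\]
\end{lemma}
{\it Proof.} The functions in $W$ factor through
$G/\ker\chi\simeq\Z_Q\times\Z_{d/Q}$. There $W=W_Q\otimes W_{d/Q}$, where $W_k$
is spanned by the faithful characters of $\Z_k$. We take for $S$ the preimage
of a subset of $\Z_Q$, so we may assume $G=\Z_Q$ and $d=Q=q^a$.

If $a=1$, any set of $(q-1)/2$ points has $\theta=\frac12(1-1/q)$ and
$\theta'\le\frac12$. If $a\ge2$, put $R=Q/q$. Then $W_Q$ consists of the
functions whose sum on each residue class modulo $R$ is zero. A union of
$\lfloor R/2\rfloor$ classes has $\theta'=\theta$ and
$\theta(1-\theta)\ge\frac14(1-R^{-2})$. Since $R^2\ge Q$, the lemma
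follows.\medskip

We can now introduce the lattice. For $b\ge1$, let $\Lambda$ consist of the
pairs $(k,l)$ of integer valued functions on $\Z_n$, with
\begin{equation}\label{form}
\|(k,l)\|^2=\|l\|^2+b\,\|\hat k-il\|^2 .
\end{equation}

\begin{proposition}\label{P1}
For $1\le b\le n$ one has $\mu_*(\Lambda)\ge c\,b^{1/4}g^{-2}(\log n)^{-3}$.
\end{proposition}
{\it Proof. Step 1: separation of the frequencies by their order.} For $m|n$
let $\Lambda_m=\cO_m\oplus\Z^{G_m}$, with
\[
\|(\alpha,l)\|^2=\sum_{a\in G_m}\Bigl(l_a^2+
b\,\Bigl|\frac{\sqrt n}{m}\alpha_a-il_a\Bigr|^2\Bigr).
\]
Let $\Lambda^{(m)}\subset\Lambda$ consist of the pairs for which $\hat k$ and
$l$ vanish at every $\xi$ of additive order greater than $m$. Write
$k(X)=\sum_{x=0}^{n-1}k(x)X^x$. We claim that $k(\zeta_m)\in\frac nm\cO_m$ for
$(k,l)\in\Lambda^{(m)}$.

Indeed, $k(X)$ is divisible in $\Z[X]$ by the product of the $\Phi_{m'}(X)$
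with $m'|n$, $m'>m$. The product of the $\Phi_{m'}(X)$ with $m'|n$,
$m'\nmid m$ is $(X^n-1)/(X^m-1)$, whose value at $\zeta_m$ is $n/m$. The two
products differ by the factors with $m'<m$, $m'\nmid m$. For such $m'$, the
quotient of $\zeta_m$ by a primitive $m'$-th root of unity has an order
divisible by at least two primes. So $\Phi_{m'}(\zeta_m)$ is a unit
(\cite{W}, Proposition 2.8), and the claim follows.

Since $\hat k(an/m)=n^{-1/2}k(\zeta_m^a)$, the map
\[
\Lambda^{(m)}\to\Lambda_m,\qquad
(k,l)\mapsto\Bigl(\frac mn\,k(\zeta_m),\ \bigl(l(an/m)\bigr)_{a\in G_m}\Bigr)
\]
retains exactly those terms of (\ref{form}) in which $\xi$ has order $m$. It
does not increase lengths. Its kernel is $\Lambda^{(m')}$, where $m'$ is the
next smaller divisor of $n$, and is $0$ if $m=1$. As $\Lambda^{(n)}=\Lambda$,
(F3) gives $\mu_*(\Lambda)\ge\min_{m|n}\mu_*(\Lambda_m)$. From now on we fix
$m$ and write $\kappa=\kappa(m)$.

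{\it Step 2: the gain from zeros of $l$.} For $S\subset G_m$ of density
$\theta$, let $\Lambda_m(S)$ be the sublattice on which $l|_S=0$. We have
$l_a^2+b|z-il_a|^2\ge|z|^2/2$ for all $z\in\C$, and the left side equals
$b|z|^2$ if $l_a=0$. So the map $(\alpha,l)\mapsto\alpha$ does not increase
lengths on $\Lambda_m(S)$, provided $\cO_m$ is given the weights
$w_a=nb/(2m^2)$ on $S$ and $w_a=n/(2m^2)$ off $S$. On its kernel the form is
$(1+b)\sum l_a^2$. By (F3) and Lemma \ref{L1},
\begin{equation}\label{zeros}
\mu_*(\Lambda_m(S))\ge\min\Bigl\{b,\ \frac{n\,b^\theta}{2m\kappa}\Bigr\}
\ge\frac{b^\theta}{2\kappa}.
\end{equation}
The choice $S=\emptyset$ gives the required bound when $m\le\sqrt n$, and also
when $n$ is bounded. So let $m>\sqrt n$ and let $n$ be large.

{\it Step 3: sublattices of a single type.} The group $G_m$ acts on $\Lambda_m$
by isometries, $u\in G_m$ sending $(\alpha,(l_a))$ to $(\alpha_u,(l_{ua}))$.
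Let $L\subset\Lambda_m$ be invariant, of rank $r$ and of type $\chi$, and let
$d$ be the order of $\chi$. We show that
\begin{equation}\label{type}
\mu(L)\ge c\,b^{1/4}/\log n .
\end{equation}
The $l$-components of the vectors of $L$ lie in the space $W$ of Lemma
\ref{L3}.

Suppose first that $d\le\varphi(m)^{1/2}$. Each $l$ is constant on the cosets
of $\ker\chi$. The integer functions with this property form a lattice with
\[
\mu_*=\varphi(m)/d\ge\varphi(m)^{1/2}\ge c\,n^{1/4}/\log n .
\]
The kernel of $(\alpha,l)\mapsto l$ lies in $\Lambda_m(G_m)$. Hence (F3) and
(\ref{zeros}) give (\ref{type}).

Suppose now that $d>\varphi(m)^{1/2}$. Since $d$ divides
${\rm lcm}(1,\ldots,Q)\le e^{CQ}$, we have $Q\ge c\log n$. Take $S$ from Lemma
\ref{L3}. The lattice $L'=L\cap\Lambda_m(S)$ has rank
\[
r'\ge r-\theta'\varphi(d)\ge(1-\theta')r .
\]
Apply (F3) to the map $(\alpha,l)\mapsto l|_S\in\Z^S$, and then use
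(\ref{zeros}):
\[
\disc L\ge\disc L'\ge\Bigl(\frac{b^\theta}{2\kappa}\Bigr)^{r'}
\ge\Bigl(\frac{b^{\theta(1-\theta')}}{2\kappa}\Bigr)^{r}.
\]
Since $b^{1/(4Q)}\le n^{C/\log n}\le C$, this gives (\ref{type}) again.

{\it Step 4.} By (F1), $(\Lambda_m)_*$ is invariant under $G_m$. The group
$G_m$ is a quotient of $G_n$, so it has a cyclic subgroup of index at most $g$,
that is, $\varphi(m)/\lambda(m)\le g$. Lemma \ref{L2} yields a sublattice
$L\subset(\Lambda_m)_*$ of a single type with
$\mu(L)\le Cg^2(\log n)^2\mu_*(\Lambda_m)$. Together with (\ref{type}), this
proves the proposition.\medskip

Assertion (1) now follows. Take $b=N/\Delta$. By (\ref{defect}), each
configuration with $\Delta(\sigma)\le\Delta$ gives a different vector
$(f,f)\in\Lambda$, of squared length at most $2N+8b\Delta=10N$. As $\Lambda$
has rank $2n$, (\ref{RM}) and Proposition \ref{P1} give
\[
\log D(\Delta)\le\log\tfrac32+C(\log n)^2\cdot N\cdot g^2(\log n)^3\,b^{-1/4},
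\]
which is (\ref{main}).

\section{The case of general $N$. Vanishing of the residual entropy}

The bound (\ref{main}) says nothing when $\Delta/N$ is fixed, or when $g$ is
large. Here we use the order of the sites in place of the multiplicative
symmetry.

\begin{lemma}\label{L4}
For $0<\eta<1$ and an integer $M\ge1$ there is a real polynomial $P$ of degree
$2M$, with $P(0)=1$, such that
\[
|P(e(y))|\le2e^{2M\eta}\ \hbox{ for all real } y,\qquad
|P(e(y))|\le2e^{-M\eta^2}\ \hbox{ for }\ \eta/2\le|y|\le1/2 .
\]
\end{lemma}
{\it Proof.} Let $T_{2M}$ be the Chebyshev polynomial, let
$a=\sqrt{1-\eta^2}$, and set
\[
P(e(y))=2a^{2M}e(My)\,T_{2M}\bigl(a^{-1}\cos\pi y\bigr).
\]
The polynomial $T_{2M}$ is even with leading coefficient $2^{2M-1}$, and
$\cos^2\pi y=(z+2+z^{-1})/4$ for $z=e(y)$. So $P$ is a real polynomial in $z$
of degree $2M$ with constant term $1$. For $\eta/2\le|y|\le1/2$ we have
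$|\cos\pi y|\le a$, so $|P|\le2(1-\eta^2)^M$. For all $y$ we have
$|P|\le2a^{2M}T_{2M}(1/a)\le2(1+\eta)^{2M}$. This proves the lemma.\medskip

To prove Assertion (2), put $t=\log(N/\Delta)\le\log N$. Since $D\le2^N$, we
may assume that $t$ is large. Apply Lemma \ref{L4} with
\[
\eta=\frac{16\log t}{t},\qquad M=\lceil2\eta^{-2}\log t\rceil\le t^2 ,
\]
and write $P(z)=\sum_jp_jz^j$. Let $I=\{\xi\in\Z_n:|\xi|\le\eta n/2\}$. At the
points $e(\xi/n)$ we have $|P|^2\le Ce^{t/2}$ for $\xi\in I$, and
$|P|^2\le4t^{-4}$ for $\xi\notin I$.

Divide the configurations with $\Delta(\sigma)\le\Delta$ into at most $2^{|I|}$
classes according to $f|_I$, and fix one element $f_0$ in each class. For $f$
in the class of $f_0$, the difference $v=f-f_0$ takes values in $\{0,\pm2\}$
and vanishes on $I$. By (\ref{defect}),
\[
\sum_{\xi\in I}|\hat v(\xi)|^2\le32\Delta=32Ne^{-t},\qquad\|\hat v\|^2\le4n .
\]
Let $u(x)=\sum_jp_jv(x-j)$. Its transform is $P(e(\xi/n))\hat v(\xi)$, so
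\[
\|u\|^2\le16nt^{-4}+CNe^{-t/2}\le Cnt^{-4}.
\]
Hence the set $X=\{x:|u(x)|\ge1\}$ has at most $Cnt^{-4}$ elements.

For $x\notin X$, the value $v(x)$ is the only even integer at distance less
than $1$ from $-\sum_{j\ge1}p_jv(x-j)$. So $f$ can be recovered site by site
from $f_0$, the set $X$, and the values of $f$ on $X\cup\{0,\ldots,2M-1\}$.
Therefore
\[
\log D(\Delta)\le|I|+2M+\log\sum_{j\le Cnt^{-4}}\binom nj2^j
\le\eta n+1+2t^2+Cnt^{-3}.
\]
Since $t^3\le Ce^t\le CN$, the right side is at most $CN\log t/t$. This proves
(\ref{third}).

\begin{corollary}
Let $Z_N(\beta)=\sum_\sigma e^{-\beta H(\sigma)}$. For $16\le\beta\le N$,
\[
\frac1N\log Z_N(\beta)\le\frac\beta2+C\,\frac{\log\log\beta}{\log\beta}.
\]
Let $N\to\infty$ in such a way that the least prime factor of $n$ diverges.
Then, for fixed $\beta\ge32$, the entropy per spin of the Gibbs measure has
upper limit at most $C\log\log\beta/\log\beta$.
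\end{corollary}
{\it Proof.} Splitting the sum at $\Delta(\sigma)=N/\beta$ gives
$Z_N(\beta)\le e^{\beta N/2}\bigl(D(N/\beta)+2^Ne^{-N}\bigr)$, and (\ref{third})
yields the first claim. By convexity of $\log Z_N$, the entropy is at most
$2\log Z_N(\beta/2)-\log Z_N(\beta)$. Assertion (3), proved below, gives
$\liminf N^{-1}\log Z_N(\beta)\ge\beta/2$. The second claim follows.

\section{The case of $n$ without small prime factors. Construction of the
crystals}

We compose a square wave with quadratic phases. The Fourier transform sends
the $k$-th harmonic of one phase to the $k$-th harmonic of another, and a
Rokhlin tower lets all these phases occupy disjoint sets of sites. Quadratic
phases are also the building blocks of the eigenvectors in \cite{BGU}. The
freedom to choose one sign for each family of dilates is analogous to that in
Dillon's bent functions \cite{Di}. The recent ultraflat $\pm1$ polynomials
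\cite{OA} have a transform of prescribed modulus, whereas we must also control
its phase.

In this section $\|F\|_n^2=n^{-1}\sum_x|F(x)|^2$, a bar over an integer
denotes its inverse modulo $n$, and
\[
\cS F(\xi)=n^{-1/2}\sum_xF(x)\sin(2\pi x\xi/n).
\]
Thus $\hat F=i\cS F$ for odd $F$. Fix a small $\delta>0$. We make three choices
that depend only on $\delta$.

First, let $\sq(t)$ be $1$ if $\cos2\pi t\ge0$ and $-1$ otherwise. Choose a
partial sum of its Fourier series,
\[
\Pi(t)=\sum_{k\le K_0,\ k\ {\rm odd}}a_k\cos2\pi kt,\qquad K_0\ge3,\qquad
\int_0^1|\Pi-\sq|^2<\delta^2,
\]
and put $A=\sum|a_k|$.

Second, let $M=\prod q^{T}$, the product being over the odd primes $q\le K_0$,
and let $\nu$ be the number of divisors of $M$. We take $T$ even, and so large
that for every odd $k\le K_0$ at most $\nu\delta^2/A^2$ divisors $m$ of $M$
have $km\nmid M$.

Third, we choose a finite union of intervals $B=-B$ in $\T=\mathbb R/\Z$ such
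that
\begin{equation}\label{tower}
\hbox{the sets }\{t:mt\in B\},\ m|M,\hbox{ are disjoint},\qquad
1-\delta^2\le\nu|B|\le1 .
\end{equation}
Its existence follows from a theorem of Avila and Candela (\cite{AC}, Theorem
1.2). It states that a free measure preserving action of $\mathbb N_0^d$ on an
atomless standard probability space has, for every box in $\mathbb N_0^d$, a
set whose preimages under the elements of the box are disjoint and have total
measure arbitrarily close to $1$. We apply it to multiplication by the odd
primes $q\le K_0$ on $\T/\pm1$. This action is free because $mt=\pm m't$ has
finitely many solutions for $m\ne m'$. We then replace the base by a compact
subset of almost the same measure, and that subset by a small neighbourhood.
The latter is a finite union of intervals, and its preimages are still
disjoint.

Now let $n$ be coprime to $M$, and let $h$ be a smooth odd real function on
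$\T$. For $m|M$, odd $k$ and a real $\vartheta$, define on $\Z_n$
\[
t_m(x)=\frac{\overline{2M}\,m^2x^2}{n}+\vartheta,\qquad
c_{m,k}(x)=h\Bigl(\frac{2mx}n\Bigr)\cos2\pi kt_m(x).
\]

\begin{lemma}\label{L5}
There are $\vartheta\in\{0,\frac18,\frac14,\frac38\}$ and a completely
multiplicative function $\omega$, with values $\pm1$ on the divisors of $M$,
both depending only on $n$, such that whenever $kmm'=M$
\[
\|\cS c_{m,k}-\omega(k)c_{m',k}\|_n\le M\|h''\|_\infty/n .
\]
\end{lemma}
{\it Proof.} Put $a=k\,\overline{2M}\,m^2$ and
$w_{m,k}(x)=h(2mx/n)e(ax^2/n)$. Expand $h(y/n)=\sum_{|j|\le N}h_je(jy/n)$ for
$y\in\Z_n$. Gauss' formula reads
\[
n^{-1/2}\sum_xe\Bigl(\frac{ax^2+yx}n\Bigr)
=\epsilon_n\Bigl(\frac an\Bigr)e\Bigl(-\frac{\overline{4a}\,y^2}n\Bigr),
\]
where $\epsilon_n$ is $1$ or $i$ according as $n\equiv1$ or $3\pmod4$. Since
$M$ is a square, $(\frac an)=(\frac{2k}n)$. Since $kmm'=M$,
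\[
\overline{4a}\,(\xi+2mj)^2\equiv
k\,\overline{2M}\,m'^2\xi^2+2m'j\xi+2mm'j^2\pmod n .
\]
Hence
\[
\hat w_{m,k}(\xi)=\epsilon_n\Bigl(\frac{2k}n\Bigr)
e\Bigl(-\frac{k\,\overline{2M}\,m'^2\xi^2}n\Bigr)
\sum_jh_j\,e\Bigl(-\frac{2m'j\xi}n\Bigr)e\Bigl(-\frac{2mm'j^2}n\Bigr).
\]
Without its last factor, the sum would be $-h(2m'\xi/n)$. By Parseval's
identity, dropping that factor causes an error of norm at most
$4\pi Mn^{-1}(\sum j^4|h_j|^2)^{1/2}$. The second differences of $h(y/n)$ are
bounded by $\|h''\|_\infty/n^2$, and $|e(j/n)-1|\ge4|j|/n$. So
$(\sum j^4|h_j|^2)^{1/2}\le\|h''\|_\infty/16$. Up to an error of norm at most
$M\|h''\|_\infty/n$, we thus have
\[
\cS w_{m,k}=i\epsilon_n\Bigl(\frac{2k}n\Bigr)w_{m',k}^{\,*},
\]
where the star denotes complex conjugation.

Choose $\vartheta$ so that $z=e(2\vartheta)$ satisfies
$i\epsilon_n(\frac2n)z=1$. Then $z^2=\pm1$, so
$\omega(k)=(\frac kn)z^{k-1}$ is real and completely multiplicative for odd
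$k$. Multiply the last display by $e(k\vartheta)$ and take real parts. As
$c_{m,k}={\rm Re}\,(e(k\vartheta)w_{m,k})$, the lemma follows.\medskip

We turn to the proof of Assertion (3). Let $0\le\psi\le1$ be smooth, supported
in $(0,1)$ and equal to $1$ on $[\delta^2,1-\delta^2]$. Put
$R=\lfloor\rho\sqrt n\rfloor$, where $\rho>0$ is fixed so that
$A\nu M\rho^2\|\psi''\|_\infty\le\delta$. Let $V$ be the number of intervals
$[j/R,(j+1)/R]$ contained in $B\cap[0,\frac12]$. Then $V=(1+o(1))R|B|/2$. Here
and below $o(1)$ refers to $n\to\infty$ and is uniform in $\tau$.

Give these intervals signs $\tau_j$, and let $h=h_\tau$ be the odd function
equal to $\sum_j\tau_j\psi(Rt-j)$ on $[0,\frac12]$. By (\ref{tower}), the
functions $h(2mx/n)$, $m|M$, have disjoint supports. Define
\[
F=\sum_{m|M}\omega(m)\,h\Bigl(\frac{2mx}n\Bigr)\sq(t_m(x)),\qquad
F_1=\sum_ka_k\sum_{m|M}\omega(m)\,c_{m,k},
\]
and let $F_2$ be the part of $F_1$ in which $km|M$.

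For fixed $k$, the map $m\mapsto m'=M/(km)$ permutes the terms of $F_2$.
Moreover $\omega(m)\omega(k)=\omega(m')$, because $\omega(M)=1$. So Lemma
\ref{L5} gives
\[
\|\cS F_2-F_2\|_n\le A\nu M\,R^2\|\psi''\|_\infty/n\le\delta .
\]
For fixed $k$, the omitted terms have disjoint supports, each of density at
most $|B|+o(1)$. By the choice of $T$,
\[
\|F_1-F_2\|_n\le\delta+o(1).
\]
The points $(y/n,\overline{8M}y^2/n)$, $y\in\Z_n$, become equidistributed in
$\T^2$, since each fixed nontrivial Weyl sum is $O(\sqrt n)$. Substituting
$y=2mx$, we obtain
\[
\|F-F_1\|_n^2\le\nu|B|\int_0^1|\Pi-\sq|^2+o(1)\le\delta^2+o(1).
\]
Finally, $F$ is odd, $|F|\le1$, and $|F|=1$ on a set of density at least
$\nu|B|(1-2\delta^2)-o(1)\ge1-3\delta^2-o(1)$. Let $f$ be an odd function, with
values $\pm1$ off the origin, equal to the sign of $F$ wherever $F\ne0$. Then
$\|f-F\|_n\le2\delta$ for large $n$.

Let $\sigma^\tau$ be the configuration defined by $f$. The four estimates give
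$\|\cS f-f\|_n\le9\delta+o(1)$, so $\Delta(\sigma^\tau)\le C\delta^2N$ by
(\ref{defect}). Since the supports are disjoint and $\sq^2=1$,
\begin{align*}
\frac{\la\sigma^\tau,\sigma^{\tau'}\ra}N
&=\frac\nu n\sum_{y\in\Z_n}h_\tau(y/n)h_{\tau'}(y/n)+O(\delta)\\
&=\nu|B|\Bigl(\int_0^1\psi^2\Bigr)\frac{\la\tau,\tau'\ra}V+O(\delta)
=\frac{\la\tau,\tau'\ra}V+O(\delta)
\end{align*}
for large $n$, with absolute implied constants. Taking $\delta$ small we get
(\ref{cube}). A large $K\ge K_0$ ensures both that $n$ is coprime to $M$ and
that $n$ is large.

Two independent uniform sign vectors satisfy $|\la\tau,\tau'\ra|>\varepsilon V$
with probability at most $2e^{-\varepsilon^2V/2}$. By the union bound there are
$\lfloor e^{\varepsilon^2V/4}\rfloor$ vectors no two of which do so. This
completes the proof of Assertion (3).

\section{Spin configurations among the eigenvectors of $J$}

The first part of Assertion (4) rests on the classical Galois argument for
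Gauss sums; see \cite{BG} for related characterizations of characters.

\begin{proposition}
A spin configuration satisfies $J\sigma=\pm\sigma$ if and only if $n$ is a
prime of the form $4m+3$ and $f=\pm(\frac\cdot n)$.
\end{proposition}
{\it Proof.} Sufficiency is Gauss' evaluation, as noted in \cite{MPR}.
Conversely, $J\sigma=\pm\sigma$ means that
\begin{equation}\label{eig}
\sum_xf(x)\zeta_n^{x\xi}=\gamma f(\xi)\quad\hbox{for all }\xi,\qquad
\gamma=\pm i\sqrt n .
\end{equation}
Let $p$ be a prime factor of $n$. The choice $\xi=n/p$ shows that
$\gamma\in\Q(\zeta_p)$. The only quadratic subfield of $\Q(\zeta_p)$ is
generated by a square root of $(-1)^{(p-1)/2}p$. So $p\equiv3\pmod4$ and $n/p$
is a square. At most one prime has the latter property, hence $n=p^a$.

The automorphism $\zeta_n\mapsto\zeta_n^u$ multiplies $\gamma$ by $(\frac up)$.
Applied to (\ref{eig}) with $\xi=1$, it gives $f(u)=(\frac up)f(1)$ for
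$p\nmid u$. Now take $\xi=n/p$ again. The multiples of $p$ contribute nothing
to the sum because $f$ is odd, and the other terms add up to a number of
modulus $p^{a-1}\sqrt p$. This must equal $p^{a/2}$, so $a=1$. This proves the
proposition.

\begin{proposition}
If $N$ is even, then $\Delta(\sigma)>1/16$ for every $\sigma$.
\end{proposition}
{\it Proof.} For $y\ne0$ let $\Gamma(y)=\sum_xf(x)f(x+y)$. This sum has $n-2$
nonzero terms, and their product is $f(y)f(-y)=-1$. Hence
$\Gamma(y)\equiv n\equiv1\pmod4$, and $|\Gamma(y)+1|\ge2$. Since $\hat f(0)=0$,
the sum $\sum_{\xi\ne0}(|\hat f(\xi)|^2-1)e(y\xi/n)$ equals $\Gamma(y)+1$ for
$y\ne0$, and it vanishes for $y=0$. By Parseval's identity,
\[
\sum_{j=1}^N\bigl((J\sigma)_j^2-1\bigr)^2
=\frac1{2n}\sum_{y\ne0}(\Gamma(y)+1)^2\ge\frac{2(n-1)}n\ge\frac85 .
\]
If $\|J\sigma-\sigma\|\le\frac12$, the left side is at most
$(\frac52)^2\|J\sigma-\sigma\|^2\le\frac{25}{16}<\frac85$, a contradiction.
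This completes the proof of Assertion (4).

\medskip\noindent{\bf Remarks.}
\begin{enumerate}
\item Reversing $j$ spins increases $\Delta(\sigma)^{1/2}$ by at most
$2\sqrt j$. So for $n$ prime of the form $4m+3$ and $16\le\Delta\le N/2$ we have
$\log D(\Delta)\ge c\Delta\log(N/\Delta)$. We do not claim that the exponent
$1/4$ in (\ref{main}) is optimal, and we have not been able to remove the
factor $g^2$.
\item The case (B) of \cite{BGU} was taken there as an indication that the
crystal disappears for primes of the form $4m+1$. By Assertions (3) and (4),
it disappears as an exact eigenvector but survives at the level of the energy
density.
\item For fixed small $\varepsilon$ and $n$ as in (3), the logarithm of the
largest number of almost orthogonal configurations with
$\Delta(\sigma)\le\varepsilon N$ lies between a constant times $\sqrt N$ and
$CN\log\log(1/\varepsilon)/\log(1/\varepsilon)$. We do not determine its order,
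nor do we prove the low temperature free energy formula of \cite{PP}.
\end{enumerate}

\end{document}
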